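\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Ar}{\overline{\mathcal A}}
\newcommand{\Sg}{\mathcal S}
\newcommand{\M}{\mathbf M}
\newcommand{\Mw}{\mathbf M_{\rm w}}
\newcommand{\W}{\mathcal W}
\newcommand{\Fl}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The $L^1$-relaxed area of vortex maps in arbitrary dimension}
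\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $L^1$-relaxed area of the graph of every map $u\in W^{1,N-1}(\Om,\Sp^{N-1})$, where $\Om\subset\R^n$ is a bounded Lipschitz open set and $n\ge N\ge3$. The singular part is the value of a weighted Plateau problem spanning the singular set of $u$. For $N=2$ we compute the relaxed area of the vortex map $(x_1,x_2)/|(x_1,x_2)|$ in every dimension, on a class of domains containing all balls and all Lipschitz solids of revolution about the singular set. We also prove that for circle-valued maps the singular part is not determined by the singular set, and we find its supremum among all maps with a given singular set.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 49Q15, 49Q20, 49J45, 58E12.

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded open set. The graph of a map $v\in C^1(\Om,\R^N)$ has area
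\[
\A(v,\Om):=\int_\Om|\mathcal M(\nabla v)|\,dx,
\]
where $\mathcal M(\nabla v)$ collects the minors of $\nabla v$ of all orders, the minor of order zero being $1$. We use the same notation for Sobolev maps. The relaxed area of $u\in L^1(\Om,\R^N)$ is
\[
\Ar(u,\Om):=\inf\Big\{\liminf_{k\to\infty}\A(v_k,\Om):\ v_k\in C^1(\Om,\R^N),\ v_k\to u\text{ in }L^1\Big\}.
\]
Acerbi and Dal Maso \cite{AD}, confirming a conjecture of De Giorgi, showed that in codimension $N>1$ this functional is nonlocal. Their model Sobolev map is $x/|x|$. More generally, for $u\in W^{1,N-1}(\Om,\Sp^{N-1})$ one would like to know the singular part
\[
\Sg(u,\Om):=\Ar(u,\Om)-\A(u,\Om).
\]

For $u=x/|x|$ on a large ball of $\R^N$, the singular part is the volume $\omega_N$ of the unit ball \cite{AD}. For $n=N=2$, Bellettini, Elshorbagy and Scala \cite{BES} computed it on discs of every radius centered at the origin; see also \cite{BES1,BES2,BES3}. On small discs it is half the area of a catenoid-like surface forced to contain a segment. For planar circle-valued maps, an upper bound by a flat norm was proved in \cite{BSS}. If $L^1$-convergence is replaced by strict convergence in $BV$, the singular part of a circle-valued map is $\pi$ times the mass of its singular set, in every dimension \cite{CM}. We refer to \cite{MS} for a recent account.

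In the $L^1$ results just quoted the singularities are points. Our main concern is the case $n>N$, in which they have dimension $n-N$, as for vortex filaments in $\R^3$. Throughout the paper $n\ge N\ge2$, and $\Om$ is bounded, open and Lipschitz. The singular set of $u\in W^{1,N-1}(\Om,\Sp^{N-1})$, counted with its degree, is the $(n-N)$-current
\[
L(u)(\alpha):=\frac1{N\omega_N}\int_\Om u^\sharp{\rm vol}\wedge d\alpha,\qquad\alpha\in\mathcal D^{n-N}(\Om),
\]
where ${\rm vol}$ is the volume form of the sphere. Its mass may be infinite.

Let $(x,\rho)$ denote the points of $\Om\times(0,+\infty)$. A \emph{competitor} for $L=L(u)$ is a locally integer rectifiable $(n-N+1)$-current $\Sigma$ in $\Om\times(0,+\infty)$, supported in $\{\rho\le1\}$, with $\partial\Sigma=L\times\{1\}$. Thus $\Sigma$ is free to end on $\{\rho=0\}$ and over $\partial\Om$. We set
\[
\Mw(\Sigma):=N\omega_N\int\rho^{N-1}\,d\|\Sigma\|,\qquad
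\W(L,\Om):=\inf\{\Mw(\Sigma):\Sigma\text{ is a competitor for }L\}.
\]
The number $\Mw(\Sigma)$ is the area swept out in $\Om\times\R^N$ when each point $(x,\rho)$ of $\Sigma$ is replaced by the sphere $\{x\}\times\rho\,\Sp^{N-1}$.

\begin{theorem}[\textbf{Sphere-valued maps}]\label{thm:sphere}
Let $n\ge N\ge3$. For every $u\in W^{1,N-1}(\Om,\Sp^{N-1})$,
\[
\Ar(u,\Om)=\int_\Om|\mathcal M(\nabla u)|\,dx+\W(L(u),\Om)<+\infty,
\]
and the infimum defining $\W(L(u),\Om)$ is attained.
\end{theorem}

One consequence has no analogue for point singularities. If the singular set is a closed filament of finite length, filling each of its points with the unit ball is never optimal, however large the filament and the domain are (Corollary \ref{cor:curved}).

For $N=2$ the segment constraint of \cite{BES} survives in every dimension. Write $x=(x_1,x_2,z)$ with $z\in\R^{n-2}$, and let
\[
u_V(x):=\frac{(x_1,x_2)}{|(x_1,x_2)|},\qquad
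D:=\{w=(t,z)\in\R\times\R^{n-2}:(|t|,0,z)\in\Om\}.
\]
We assume that
\begin{equation}\label{eq:H}
\Om^*:=\{x\in\R^n:(|(x_1,x_2)|,z)\in D\}\subseteq\Om.
\end{equation}
This holds if $\Om$ is invariant under rotations of $(x_1,x_2)$. After such a rotation it also holds for every ball, whatever its center, and for every cylinder over a planar convex domain containing the origin.

Put $D^+:=D\cap\{t>0\}$, $D^0:=\{z:(0,z)\in D\}$ and $\varphi(s):=\sqrt{(1-s^2)^+}$. Let $X_D$ be the class of pairs $(h,\psi)$, with $h:D^+\to[-1,1]$ measurable and $\psi\in BV(D^+\times\R)$, such that almost everywhere
\[
0\le\psi(w,s)\le\varphi(s),\qquad\psi(w,s)=0\ \text{ if }s>h(w).
\]
With $SG_h:=\{(w,s):-1<s<h(w)\}$, define
\[
\F_D(h,\psi):=\int_{SG_h}\sqrt{1+|\nabla\psi|^2}\,dw\,ds+|D^s\psi|(D^+\times\R)
+\int_{D^0\times\R}|\psi(0^+,z,s)-\varphi(s)|\,dz\,ds .
\]

\begin{theorem}[\textbf{The vortex map in every dimension}]\label{thm:vortex}
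Let $n\ge2$ and assume \eqref{eq:H}. Then
\[
\Ar(u_V,\Om)=\int_\Om\sqrt{1+|\nabla u_V|^2}\,dx+2\min_{(h,\psi)\in X_D}\F_D(h,\psi).
\]
\end{theorem}

When $n=2$ and $\Om$ is the disc of radius $l$ centered at the origin, $\F_D$ is the functional $\F_l$ of \cite{BES}, and we recover the value found there. Our proof does not use that result.

It is natural to ask whether, also for $N=2$, the singular part is a function of $L(u)$ and $\Om$ alone. The answer is negative. Define the weighted flat norm
\[
\Fl(L,\Om):=\inf\{\omega_N\M(Q)+N\omega_N\M(R):\ L=Q+\partial R\text{ in }\Om,\ Q,R\text{ integer rectifiable}\}.
\]

\begin{theorem}[\textbf{Circle-valued maps}]\label{thm:circle}
Let $n\ge2$, $u\in W^{1,1}(\Om,\Sp^1)$ and $L=L(u)$. Then
\begin{equation}\label{eq:bounds}
\tfrac1{\sqrt2}\,\Fl(L,\Om)\le\W(L,\Om)\le\Sg(u,\Om)\le\Fl(L,\Om)<+\infty.
\end{equation}
Moreover, there are $\phi_j\in C^\infty(\R^n)$, independent of $u$ and $\Om$, such that $L(e^{i\phi_j}u)=L$ and
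\begin{equation}\label{eq:sup}
\lim_{j\to\infty}\Sg(e^{i\phi_j}u,\Om)=\Fl(L,\Om).
\end{equation}
\end{theorem}

For $n=2$ the inequality $\Sg\le\Fl$ is the result of \cite{BSS}. By \eqref{eq:sup}, it is the best possible upper bound for each singular set. On thin cylinders it is strict for $u_V$ (Remark \ref{rem:strict}). Hence Theorem \ref{thm:sphere} fails for $N=2$ in every dimension, and so does any formula involving only $L(u)$ and $\Om$. We do not obtain an exact formula for an arbitrary circle-valued map.

We now describe the proofs and the earlier ideas they use. The inequality $\Sg\ge\W$ is proved in Section \ref{sec:low} by slicing with respect to $y/|y|$. This combines the coarea argument of \cite{ABL} with the passage to the orbit space used for equivariant Plateau problems \cite{La}.

Section \ref{sec:lowV} contains the lower bound in Theorem \ref{thm:vortex}. The radial projection, and the use of a circular symmetrization followed by a Steiner symmetrization, come from \cite{BES}. In contrast with \cite{BES}, we pass to the limit before symmetrizing, and we recover the area lost by cancellation from the limit of the area measures. This makes the argument short and independent of the dimension.

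In Section \ref{sec:up} we prove the upper bounds for general maps. We use the dipole construction of \cite{BCL,Be,ABO} to insert, along the projection of $\Sigma$ on $\Om$, spheres whose radius is the height $\rho$. That projection has codimension $N-1$, so for $N\ge3$ the modulus of the map can be prescribed on it at negligible cost. Section \ref{sec:upV} adapts the wedge construction of \cite{BES} to arbitrary pairs in $X_D$; no regularity of minimizers is needed. Section \ref{sec:phase} contains the proof of \eqref{eq:sup}.

\section{Preliminaries}

\subsection{Notation and conventions}
We set
\[
p:=N-1,\qquad d:=n-p,
\]
so that $L(u)$ has dimension $d-1$ and its competitors have dimension $d$. The target variable is $y$, and $\R^2$ is identified with $\mathbb C$. The open ball of radius $s$ in $\R^k$ centered at $0$ is $B^k_s$; we write $B_s:=B^N_s$ and $B:=B_1$. Polyhedra are compact, and polyhedral chains have integer coefficients.

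The functional $\Ar(\cdot,U)$ is $L^1$-lower semicontinuous. By mollification, $\Ar(v,U)\le\A(v,U)$ if $v$ is locally Lipschitz near $\overline U$. If $v$ takes values in $\Sp^p$ and $0\le r\le1$, then $\nabla v$ has rank at most $p$ and $\nabla(rv)=r\nabla v+v\otimes\nabla r$, whence
\begin{equation}\label{eq:rv}
|\mathcal M(\nabla(rv))|\le C(1+|\nabla r|)(1+|\nabla v|^p).
\end{equation}
On sphere-valued maps, $\A(\cdot,U)$ is continuous for the strong $W^{1,p}$-convergence.

\begin{lemma}[\textbf{Inner approximation}]\label{lem:inner}
For $u\in L^1(\Om,\R^N)$ we have $\Ar(u,\Om)\le\sup_{U\Subset\Om}\Ar(u,U)$.
\end{lemma}
\begin{proof}
Since $\Om$ is Lipschitz, there is $Y\in C_c^\infty(\R^n,\R^n)$ such that $\Phi_s:={\rm id}+sY$ maps $\overline\Om$ into $\Om$ for small $s>0$. The map $\Phi_s^{-1}\times{\rm id}$ is $(1+Cs)$-Lipschitz, so
$\Ar(u\circ\Phi_s,\Om)\le(1+Cs)^n\Ar(u,\Phi_s(\Om))$. Let $s\to0$ and use lower semicontinuity.
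\end{proof}

\subsection{Currents}
We refer to \cite{Fe,GMS} for currents and to \cite{AFP} for $BV$ functions. The mass of $T$ is $\M(T)$, its mass measure is $\|T\|$, and $G_v$ is the current carried by the graph of $v$.

Let $u\in W^{1,p}(\Om,\Sp^p)$ with $\Ar(u,\Om)<+\infty$. Take $C^\infty$ maps realizing $\Ar(u,\Om)$ and compose them with the nearest point projection onto $\overline B$, which does not increase the area. We call the resulting sequence $(v_k)$ a \emph{recovery sequence}. Each $v_k$ is locally Lipschitz, and smooth where $|v_k|<1$. By the compactness and structure theorems for Cartesian currents \cite[Vol.~I, Section 4.2]{GMS}, along a subsequence $v_k\to u$ a.e. and
\begin{equation}\label{eq:T}
G_{v_k}\rightharpoonup T=G_u+V,\qquad\partial T=0\ \text{ in }\Om\times\R^N,\qquad\|T\|=\|G_u\|+\|V\|,
\end{equation}
with $V$ integer rectifiable and supported in $\Om\times\overline B$. By lower semicontinuity of the mass, we may also assume
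\begin{equation}\label{eq:nu}
\|G_{v_k}\|\overset*\rightharpoonup\|G_u\|+\nu,\qquad\nu\ge\|V\|,\qquad\nu(\Om\times\R^N)\le\Sg(u,\Om).
\end{equation}

\begin{lemma}[\textbf{Polyhedral decompositions}]\label{lem:poly}
Let $X$ be a polyhedral $(d-1)$-chain and $\Sigma$ a compactly supported integral $d$-current in a Euclidean space. There are polyhedral chains $\Sigma_j$ such that $\|\Sigma_j\|\overset*\rightharpoonup\|\Sigma\|$ and $\|X-\partial\Sigma_j\|\overset*\rightharpoonup\|X-\partial\Sigma\|$.
\end{lemma}
\begin{proof}
By \cite[4.2.20]{Fe}, there are polyhedral chains $\Sigma'_j\to\Sigma$ and $Q'_j\to X-\partial\Sigma$ in the integral flat norm, with convergence of the masses, and hence of the mass measures. Then
\[
X-\partial\Sigma_j'-Q_j'=\partial A_j+C_j
\]
with $A_j,C_j$ integral and of infinitesimal mass. The left-hand side is polyhedral.

By the deformation theorem (\cite[4.2.9]{Fe}, see also \cite{Wh}), given $\eps>0$, an integral current $Y$ with polyhedral boundary can be written as $Y'+\partial Y''$, with $Y'$ polyhedral, $Y''$ integral, $\M(Y')\le C\M(Y)+\eps$ and $\M(Y'')\le\eps$. Apply this to $C_j$, add the resulting $Y''$ to $A_j$, and apply it again to the new $A_j$. So we may take $A_j$ and $C_j$ polyhedral, and we set $\Sigma_j:=\Sigma'_j+A_j$.
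\end{proof}

\subsection{The singular current}
Let $u\in W^{1,p}(\Om,\Sp^p)$. If $f\in C^\infty(\Sp^p)$ has zero mean, then $f\,{\rm vol}=d\eta$ for some form $\eta$, which we extend to $\R^N$. Mollifying $u$, we find $\int_\Om u^\sharp(d\eta)\wedge d\alpha=0$. Therefore
\[
\int_\Om u^\sharp(f\,{\rm vol})\wedge d\alpha=L(u)(\alpha)\int_{\Sp^p}f\,d\Ha^p\qquad\forall f\in C^\infty(\Sp^p).
\]
In terms of slices by the map $\varpi(x,y):=y/|y|$, this reads
\begin{equation}\label{eq:level}
\partial\langle G_u,\varpi,\xi\rangle=L(u)\times\{\xi\}\qquad\text{for a.e. }\xi\in\Sp^p.
\end{equation}
That is, almost every level set of $u$ is an integer rectifiable current of finite mass with boundary $L(u)$, as in \cite{ABL,ABO}. In particular $\Fl(L(u),\Om)<+\infty$.

\begin{lemma}[\textbf{Comparison of $\W$ and $\Fl$}]\label{lem:WF}
We have $\Fl(L,\Om)/\sqrt2\le\W(L,\Om)\le\Fl(L,\Om)$ for $L=L(u)$.
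\end{lemma}
\begin{proof}
If $L=Q+\partial R$, then $Q$ is a cycle, and $R\times\{1\}\pm Q\times\jump{(0,1)}$ is a competitor for a suitable sign. Its weighted mass is $N\omega_N\M(R)+\omega_N\M(Q)$.

Conversely, let $\Sigma$ be a competitor with $\Mw(\Sigma)<+\infty$, and let $a$ be the norm of the tangential gradient of $\rho$ on $\Sigma$. For a.e. $s\in(0,1)$, projecting on $\Om$ the slice $\langle\Sigma,\rho,s\rangle$ and the current $\Sigma\res\{\rho>s\}$ gives a decomposition $L=Q_s+\partial R_s$. Average its cost with respect to $Ns^p\,ds$. By the coarea and area formulas,
\[
\Fl(L,\Om)\le N\omega_N\int\big(\rho^pa+\rho^N\sqrt{1-a^2}\big)\,d\|\Sigma\|\le\sqrt2\,\Mw(\Sigma).\qedhere
\]
\end{proof}

\section{Lower bound: reduction to a weighted Plateau problem}\label{sec:low}

\begin{prop}[\textbf{Lower bound by slicing}]\label{prop:low}
Let $n\ge N\ge2$ and $u\in W^{1,p}(\Om,\Sp^p)$. Then $\Sg(u,\Om)\ge\W(L(u),\Om)$. If equality holds, the infimum defining $\W(L(u),\Om)$ is attained.
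\end{prop}
\begin{proof}
We may assume $\Ar(u,\Om)<+\infty$. Let $V$ be as in \eqref{eq:T}. For a.e. $\xi$, the slice $V_\xi:=\langle V,\varpi,\xi\rangle$ is locally integer rectifiable in $\Om\times(\R^N\setminus\{0\})$. We regard it as a current in $\Om\times(0,+\infty)$ by identifying $(x,\rho\xi)$ with $(x,\rho)$. Almost every slice of a cycle is a cycle, so \eqref{eq:level} gives
\begin{equation}\label{eq:Vxi}
\partial V_\xi=-L(u)\times\{1\}.
\end{equation}
Thus $-V_\xi$ is a competitor. The $p$-dimensional Jacobian of $\varpi$ is at most $|y|^{-p}$, so the coarea formula and \eqref{eq:nu} yield
\[
\Sg(u,\Om)\ge\M(V)\ge\frac1{N\omega_N}\int_{\Sp^p}\Mw(V_\xi)\,d\Ha^p(\xi)\ge\W(L(u),\Om).
\]
In case of equality, $-V_\xi$ is a minimizer for a.e. $\xi$.
\end{proof}

\section{Lower bound for the vortex map}\label{sec:lowV}

In this section $N=2$, $u=u_V$, and \eqref{eq:H} holds. We may assume $\Ar(u,\Om)<+\infty$.

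Given $(h,\psi)\in X_D$, we extend $\psi$ by $\psi(w,s):=\varphi(s)$ for $t<0$. For a Borel set $A\subseteq D\times\R$, let
\[
\mathcal G(\psi,A):=\int_A\big(\sqrt{1+|\nabla\psi|^2}-1\big)+|D^s\psi|(A).
\]
The boundary term in $\F_D$ is the jump of $\psi$ on $\{t=0\}$, so
\begin{equation}\label{eq:FG}
\F_D(h,\psi)=\int_{D^+}(1+h)\,dw+\mathcal G(\psi,\{t\ge0\}).
\end{equation}

\begin{definition}[\textbf{The flap of a set}]
For a Borel set $E\subseteq D\times B$, let $E_w:=\{y:(w,y)\in E\}$ and $\ell(w,\rho):=\Ha^1(E_w\cap\partial B_\rho)$. We set
\[
K_E:=\{(w,\rho)\in D^+\times(0,1):\ \ell(w,\rho)=0,\ |E_w\cap B_\rho|>0\}.
\]
\end{definition}

\subsection{Projection of the limit current}

\begin{lemma}[\textbf{The set $E$}]\label{lem:E}
There is a set $E\subseteq D\times B$ of finite perimeter in $D\times\R^2$, equal to $D\times B$ in $\{t<0\}$, such that
\[
P(E,\{t\ge0\})+2|K_E|\le\Sg(u,\Om).
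\]
\end{lemma}
\begin{proof}
We restrict the currents and measures in \eqref{eq:T} and \eqref{eq:nu} to $\Om^*\times\R^2$. The maps
\[
f(x,y):=(|(x_1,x_2)|,z,y),\qquad g(w,y):=(w,|y|)
\]
are $1$-Lipschitz and proper, from $\Om^*\times\R^2$ to $D\times\R^2$ and from $D\times\R^2$ to $D\times[0,+\infty)$ respectively.

\emph{Step 1: definition of $E$.} The current $f_\sharp G_{v_k}$ is a cycle of codimension one in $D\times\R^2$. The homotopy $(w,y)\mapsto(w,\lambda y)$ contracts it into $D\times\{0\}$, which has dimension $n-1$. Hence
\[
f_\sharp G_{v_k}=\partial\big(m_k\jump{D\times\R^2}\big)
\]
for a unique integer-valued $BV$ function $m_k$ vanishing for $|y|>1$. By the constancy theorem, $m_k$ is locally constant outside the image under $f$ of the graph of $v_k$. In particular $m_k=0$ for $t<0$.

The variations of the $m_k$ are bounded, so along a subsequence $m_k\to m_\infty$ in $L^1_{\rm loc}$ and a.e. Since $f_\sharp G_{v_k}\rightharpoonup f_\sharp T$, the function $m_\infty$ corresponds to $f_\sharp T$ in the same way. We orient $D\times\R^2$ so that $f_\sharp G_u=(\partial\jump{D\times B})\res\{t>0\}$. Define
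\[
m:=\chi_{D\times B}-m_\infty,\qquad E:=\{m\ne0\}.
\]
On $\{t\ge0\}$ we have $|Dm|=\|f_\sharp V\|$. Since $\chi_E=\min\{|m|,1\}$,
\begin{equation}\label{eq:perE}
|D\chi_E|\res\{t\ge0\}\le f_\sharp\nu.
\end{equation}

\emph{Step 2: the flap is covered twice.} Let $\mu:=(g\circ f)_\sharp\nu$. For $w=(t,z)\in D^+$, let $a_k(w)$ and $b_k(w)$ be the minimum and the maximum of $|v_k|$ on the circle $\{(te^{i\alpha},z):\alpha\in\R\}$. Set $a:=\limsup_ka_k$. For a.e. $w$ we have $b_k(w)\to1$.

On that circle $|v_k|$ takes every value in $(a_k(w),b_k(w))$ at least twice. By the area formula,
\[
(g\circ f)_\sharp\|G_{v_k}\|\ge2\mathcal L^n\res\{a_k(w)<\rho<b_k(w)\}.
\]
The measure $\|G_u\|$ vanishes on $\{|y|<1\}$. Hence \eqref{eq:nu} and Fatou's lemma give $\mu\ge2\mathcal L^n\res\{a(w)<\rho<1\}$.

Now $m_k(w,\cdot)$ is constant on $B_{a_k(w)}$. So, for a.e. $w$, the function $m(w,\cdot)$ is a.e. constant on $B_{a(w)}$, and $E_w$ has either zero or full measure in this disc. In both cases $(w,\rho)\notin K_E$ for a.e. $\rho<a(w)$. Therefore
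\begin{equation}\label{eq:flap}
\mu\ge2\mathcal L^n\res K_E.
\end{equation}

\emph{Step 3: conclusion.} We use Vol'pert's theorem (see \cite{CCF,CPS}) in polar coordinates. It states that, for a.e. $(w,\rho)$, the circle $g^{-1}(w,\rho)$ meets $\partial^*E$ exactly in the essential boundary of its intersection with $E$. Removing a null set from $K_E$, we thus obtain a Borel set $K$ with $g^{-1}(K)\cap\partial^*E=\emptyset$. By \eqref{eq:flap}, $\mu(K)\ge2|K_E|$. By \eqref{eq:perE}, the complement of $K$ has $\mu$-measure at least $P(E,\{t\ge0\})$. The total mass of $\mu$ is at most $\Sg(u,\Om)$, and the lemma follows.
\end{proof}

\subsection{Symmetrization}
Circular symmetrization replaces each $E_w\cap\partial B_\rho$ with an open arc of the same length, which we center at $(-\rho,0)$. Steiner symmetrization replaces each section parallel to the $y_2$-axis with a centered interval of the same length. Neither operation increases the perimeter in $A\times\R^2$, for any Borel set $A\subseteq D$; see \cite[Theorem 1.4]{CPS} and \cite{CCF}. These results concern sets of finite perimeter in the whole space, and we apply them to the parts of $E$ lying over cubes compactly contained in $D$.

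\begin{prop}[\textbf{Lower bound for the vortex map}]\label{prop:lowV}
There is $(h,\psi)\in X_D$ such that $2\F_D(h,\psi)\le\Sg(u_V,\Om)$.
\end{prop}
\begin{proof}
Let $E$ be given by Lemma \ref{lem:E}, let $E'$ be its circular symmetral, and let $E''$ be the Steiner symmetral of $E'$. Writing $y=(s,y_2)$, we have $E''=\{|y_2|<\psi(w,s)\}$, where $\psi\in BV(D\times\R)$, $0\le\psi\le\varphi$, and $\psi=\varphi$ for $t<0$. For $w\in D^+$, let $h(w)$ be the essential supremum of $\{s:\psi(w,s)>0\}$, with $h(w):=-1$ if this set is null. Then $(h,\psi)\in X_D$.

Let $K':=SG_h\cap\{\psi=0\}$. The formula for the perimeter of a subgraph gives
\[
2\F_D(h,\psi)=P(E'',\{t\ge0\})+2|K'|\le P(E,\{t\ge0\})+2|K'|.
\]
It remains to prove $|K'|\le|K_E|$. Fix $w$, and let $I:=\{\rho:\ell(w,\rho)>0\}$. For $\rho\in I$, the endpoints of the arc $E'_w\cap\partial B_\rho$ have abscissa
\[
e(\rho):=-\rho\cos\frac{\ell(w,\rho)}{2\rho}\in(-\rho,\rho].
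\]
Let $J_s:=\{\rho\in I:e(\rho)>s\}$. Then $\psi(w,s)>0$ if and only if $J_s\cap(|s|,1)$ has positive measure.

Suppose $(w,s)\in K'$. Since $\psi(w,s')>0$ for some $s'>s$, we have $|J_s|>0$. Since $\psi(w,s)=0$, almost every $\rho\in J_s$ satisfies $s<e(\rho)\le\rho\le|s|$. Hence $s<0$ and $|E_w\cap B_{|s|}|>0$.

Suppose in addition that $\ell(w,\cdot)$ is approximately continuous at $|s|$. If $|s|$ belonged to $I$, then $e(|s|)>s$, and $J_s$ would have density one at $|s|$. This contradicts $\psi(w,s)=0$. So $(w,-s)\in K_E$ for a.e. $s$ with $(w,s)\in K'$, and the claim follows by Fubini's theorem.
\end{proof}

\section{Upper bound for sphere-valued maps}\label{sec:up}

\subsection{Reduction to polyhedral singularities}

\begin{definition}[\textbf{The class $\mathcal R(U)$}]
A map $u:U\to\Sp^p$ belongs to $\mathcal R(U)$ if there is a nonempty polyhedron $S\subset\R^n$ of dimension at most $d-1$ such that $u$ is locally Lipschitz in $U\setminus S$ and $|\nabla u|\le C/\dist(\cdot,S)$.
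\end{definition}

Such maps belong to $W^{1,p}$. By \eqref{eq:level}, the multiplicity of $L(u)$ on a $(d-1)$-simplex $\tau$ of $S$ is the degree of $u$ on a small $p$-sphere linking $\tau$. The sphere is oriented so that this degree counts, with sign, the sheets of a level set of $u$ ending on $\tau$.

The next lemma relies on the projection method of \cite{HKL}. The estimate of $R_k$ is of the kind proved in \cite{CO}.

\begin{lemma}[\textbf{Approximation of $u$ and $L(u)$}]\label{lem:R}
Let $u\in W^{1,p}(\Om,\Sp^p)$ and $U\Subset\Om$. There are $u_k\in\mathcal R(U)$ converging to $u$ in $W^{1,p}(U)$, such that $L(u_k)$ is the restriction to $U$ of a polyhedral chain, and
\[
L(u_k)-L(u)=\partial R_k\quad\text{in }U,
\]
with $R_k$ integer rectifiable and $\M(R_k)\to0$.
\end{lemma}
\begin{proof}
Choose piecewise affine maps $f_k$, with values in $\overline B$, converging to $u$ a.e. and in $W^{1,p}$ on a polyhedral neighbourhood of $\overline U$. For $a\in B_{1/2}$, let $\Pi_a:\R^N\setminus\{a\}\to\Sp^p$ be the retraction along the rays issuing from $a$. It satisfies $|\nabla\Pi_a(y)|\le C/|y-a|$.

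For a.e. $a$, the set $f_k^{-1}(a)$ is a polyhedron of dimension at most $n-N$. If it is not empty, then $|f_k-a|\ge c\dist(\cdot,f_k^{-1}(a))$ for some $c=c(k,a)>0$, because $f_k$ is piecewise affine. Thus $u_{k,a}:=\Pi_a\circ f_k\in\mathcal R(U)$. Its level sets are the preimages under $f_k$ of the rays from $a$. By \eqref{eq:level}, $L(u_{k,a})$ is therefore the polyhedral slice $\langle\jump U,f_k,a\rangle$, up to a sign depending only on $n$ and $N$.

On $\{|f_k|\ge3/4\}$ we have $|\nabla u_{k,a}-\nabla u|\le C|\nabla f_k-\nabla u|+C|f_k-u||\nabla u|$. The complementary set has infinitesimal measure, and $\int_{B_{1/2}}|y-a|^{-p}da\le C$ because $p<N$. By equi-integrability of $|\nabla f_k|^p$,
\begin{equation}\label{eq:av1}
\int_{B_{1/2}}\|u_{k,a}-u\|^p_{W^{1,p}(U)}\,da\to0.
\end{equation}

Next let $H(x,s):=(1-s)f_j(x)+sf_k(x)$, and let $R_{jk}(a)$ be the projection on $U$ of $\langle\jump{U\times(0,1)},H,a\rangle$. With a suitable orientation, $\partial R_{jk}(a)=L(u_{k,a})-L(u_{j,a})$. The product of the coarea factor of $H$ and the Jacobian of the projection on a level set is the norm of those $N\times N$ minors of $\nabla H$ which contain the column $\partial_sH$. Hence, as $j,k\to\infty$,
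\begin{equation}\label{eq:av2}
\int_{B_{1/2}}\M(R_{jk}(a))\,da\le C\int_U|f_k-f_j|\big(|\nabla f_j|^p+|\nabla f_k|^p\big)dx\to0.
\end{equation}

Pass to a subsequence along which \eqref{eq:av1} and \eqref{eq:av2}, with $k=j+1$, are summable. For a.e. $a$ we can then take $u_k:=u_{k,a}$ and $R_k:=-\sum_{j\ge k}R_{j,j+1}(a)$, since $L(u_{k,a})\rightharpoonup L(u)$.
\end{proof}

\subsection{Insertion of spheres of variable radius}
For polyhedral chains $R$ and $Q$ in $\R^n$, of dimensions $d$ and $d-1$, and a function $r\ge0$, put
\[
\mathcal C(r,U):=N\omega_N\int_Ur^p\sqrt{1+|\nabla^Rr|^2}\,d\|R\|+\omega_N\int_Ur^N\,d\|Q\|,
\]
where $\nabla^R$ is the tangential gradient along $R$.

\begin{prop}[\textbf{Removal of the singularities}]\label{prop:dipole}
Let $n\ge N\ge2$ and $U'\Subset U\subseteq\Om$. Let $u\in\mathcal R(U)$ satisfy $L(u)=\partial R+Q$ in $U$, with $R$ and $Q$ polyhedral. Then, for every $r\in C^\infty(\R^n,[0,1])$,
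\[
\Ar(ru,U')\le\A(ru,U)+\mathcal C(r,U).
\]
\end{prop}
\begin{proof}
Triangulate $S\cup\spt R\cup\spt Q$ so that $S$ is a subcomplex, and write $R=\sum m_\sigma\jump\sigma$ and $Q=\sum q_\tau\jump\tau$. The letters $\sigma$ and $\tau$ denote simplices of dimension $d$ and $d-1$. We take the triangulation so fine that every simplex meeting $\overline{U'}$ lies in $U$. The modifications in Steps 3 and 4 are performed only along these simplices. Let $Z$ be the $(d-2)$-skeleton, which is empty if $d=1$.

\emph{Step 1: we may assume that $r=0$ near $Z$.} Let $\chi_\eta$ be a smooth cut-off function, with $|\nabla\chi_\eta|\le C/\eta$, equal to $0$ where $\dist(\cdot,Z)\le\eta$ and to $1$ outside $Z_\eta:=\{\dist(\cdot,Z)<2\eta\}$. The set $Z_\eta$ is covered by $C\eta^{2-d}$ balls of radius $3\eta$. On each of them the integral of $\dist(\cdot,S)^{-p}$ and the mass of $R$ are at most $C\eta^d$. By \eqref{eq:rv}, replacing $r$ with $\chi_\eta r$ increases the right-hand side of the claimed inequality by at most $C\eta$. Since $\chi_\eta ru\to ru$ in $L^1$, the reduction follows by lower semicontinuity.

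\emph{Step 2: tubes and prisms.} Near a simplex we write $x=(x',x'')$, with $x'$ in its affine hull and $x''$ normal to it. For each $\tau$, choose a compact convex set $\tau'$ in its relative interior such that $r=0$ near the closure of $\tau\setminus\tau'$. For $0<\eps\ll\delta\ll1$, define
\[
T_\tau:=\tau'\times\overline{B^N_\delta},\qquad
\sigma_\delta:=\{x'\in\sigma:\dist(x',\partial\sigma)\ge\delta/2\},\qquad
P_\sigma:=\sigma_\delta\times\overline{B^p_\eps}.
\]
These sets have the following properties:
\begin{itemize}
\item The tubes $T_\tau$ are pairwise disjoint, and $r=0$ near their ends $\partial\tau'\times\overline{B^N_\delta}$.
\item The prisms $P_\sigma$ are pairwise disjoint and do not meet $S$. Moreover $P_\sigma$ meets $T_\tau$ only if $\tau\subset\sigma$.
\item Every point of $S$, and every point of the ends $\partial\sigma_\delta\times\overline{B^p_\eps}$, lies in the interior of a tube or in the interior of $\{r=0\}$.
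\end{itemize}

\emph{Step 3: definition on the prisms.} Fix $e\in\Sp^p$. Since $u$ is Lipschitz on the convex set $\sigma_\delta$, there is a Lipschitz map $O:\sigma_\delta\to SO(N)$ with $O(x')e=u(x',0)$. To construct it, divide the segment from a fixed point to $x'$ into a fixed large number of equal parts, and compose the minimal rotations between consecutive values of $u$.

Let $\beta:\overline{B^p_1}\to\Sp^p$ be a Lipschitz map of degree $-m_\sigma$, equal to $e$ on the boundary, whose Jacobian $J\beta$ does not change sign. The normal space is oriented so that the level sets of $(x',x'')\mapsto x''$ have the orientation of $\sigma$. Set $u_\eps:=u$ outside the prisms, and on $P_\sigma$ set
\[
u_\eps(x',x''):=
\begin{cases}
u\big(x',(2|x''|-\eps)\,x''/|x''|\big)&\text{if }\eps/2\le|x''|\le\eps,\\
O(x')\beta(2x''/\eps)&\text{if }|x''|\le\eps/2.
\end{cases}
\]
In the first region the gradient is bounded independently of $\eps$, so the area there tends to zero with $\eps$. In the second region put $x''=\eps\zeta/2$. As $\eps\to0$, the resulting parametrization of the graph of $ru_\eps$ converges in $W^{1,\infty}$ to
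\[
(x',\zeta)\mapsto\big(x',0,r(x',0)O(x')\beta(\zeta)\big).
\]
Where the $\zeta$-derivatives of this map are independent, they span the tangent space to the sphere at $O\beta$, which contains the vectors $(\partial_{x'_i}O)\beta$. Its Jacobian is therefore $r^p|J\beta|\sqrt{1+|\nabla_{x'}r|^2}$, and
\begin{equation}\label{eq:prism}
\lim_{\eps\to0}\A(ru_\eps,P_\sigma)=N\omega_N|m_\sigma|\int_{\sigma_\delta}r^p\sqrt{1+|\nabla_{x'}r|^2}\,d\Ha^d.
\end{equation}

\emph{Step 4: definition on the tubes.} The map $u_\eps$ is Lipschitz on the lateral boundary $\Gamma_\tau:=\tau'\times\partial B^N_\delta$. On $\Gamma_\tau$ we have $|\nabla u_\eps|\le C/\delta$ outside the prisms. For $\eps$ small depending on $\delta$, we have $|\nabla u_\eps|\le C/\eps$ on the remaining part, whose measure is at most $C\eps^p$. Thus
\begin{equation}\label{eq:lateral}
\int_{\Gamma_\tau}|\nabla_{\rm tan}u_\eps|^p\,d\Ha^{n-1}\le C,
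\end{equation}
with $C$ independent of $\delta$ and $\eps$.

Each sphere $\{x'\}\times\partial B^N_\delta$ crosses each $\sigma\supset\tau$ once, transversally. By the choice of the degrees in Step 3, the degree of $u_\eps$ on it is the multiplicity of $L(u)-\partial R$ on $\tau$, namely $q_\tau$.

Let $b:\Sp^p\to\Sp^p$ be a Lipschitz map of the same degree whose Jacobian does not change sign. By Hopf's theorem and the convexity of $\tau'$, there is a Lipschitz map $W:\tau'\times\overline B\to\overline B$ such that
\[
W(x',\zeta)=u_\eps(x',\delta\zeta)\ \text{ if }|\zeta|=1,\qquad
|W|=1\ \text{ if }|\zeta|\ge\tfrac12,\qquad
W=2|\zeta|\,b\big(\tfrac\zeta{|\zeta|}\big)\ \text{ if }|\zeta|\le\tfrac12.
\]
In particular $\int_B|\det\nabla_\zeta W|\,d\zeta=\omega_N|q_\tau|$. For $0<\lambda<\delta$, set $v:=ru_\eps$ outside the tubes, and on $T_\tau$ set
\[
v(x):=
\begin{cases}
r(x)\,u_\eps(x',\delta x''/|x''|)&\text{if }\lambda\le|x''|\le\delta,\\
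r(x)\,W(x',x''/\lambda)&\text{if }|x''|\le\lambda.
\end{cases}
\]
By \eqref{eq:rv}, \eqref{eq:lateral} and integration in $|x''|$, the area over the first region is at most $C\delta$. Rescaling as in Step 3, the area over the second region converges, as $\lambda\to0$, to
\begin{equation}\label{eq:core}
\int_{\tau'}\int_Br(x',0)^N|\det\nabla_\zeta W|\,d\zeta\,dx'=\omega_N|q_\tau|\int_{\tau'}r^N\,d\Ha^{d-1}.
\end{equation}

\emph{Step 5: conclusion.} By the properties in Step 2, $v$ is locally Lipschitz near $\overline{U'}$. It is bounded by $1$, and it equals $ru$ outside the tubes and the prisms. Let $\lambda\to0$, then $\eps\to0$, then $\delta\to0$, and use \eqref{eq:prism} and \eqref{eq:core}.
\end{proof}

\subsection{Conclusion of the upper bounds}
Fix open sets $U_0\Subset U_1\Subset U_2\Subset U_3\Subset\Om$. By Lemma \ref{lem:inner}, it suffices to estimate $\Ar(u,U_0)$.

\begin{proof}[Proof of \eqref{eq:bounds}]
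By Lemma \ref{lem:WF} and Proposition \ref{prop:low}, only $\Sg\le\Fl$ is left. Let $L(u)=Q+\partial R$ with $Q,R$ integer rectifiable and of finite mass. We must show that
\[
\Ar(u,U_0)\le\A(u,U_3)+\pi\M(Q)+2\pi\M(R).
\]
By Lemma \ref{lem:R} and lower semicontinuity, we may work in $U_3$ and assume that $u\in\mathcal R(U_3)$ and that $L(u)$ agrees there with a polyhedral chain $X$. Then $\partial R$ has finite mass in $U_3$. By slicing, $R\res U$ is an integral current for some open set $U$ with $U_2\Subset U\Subset U_3$. Apply Lemma \ref{lem:poly} to $X$ and $R\res U$, and then Proposition \ref{prop:dipole} on $U_0\Subset U_1$ with $r\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Now $p\ge2$. By Lemma \ref{lem:WF} and Proposition \ref{prop:low}, it suffices to prove
\begin{equation}\label{eq:goal}
\Ar(u,U_0)\le\A(u,U_3)+\Mw(\Sigma)
\end{equation}
for every competitor $\Sigma$ over $U_3$ with finite weighted mass. With the notation of Lemma \ref{lem:R}, $\Sigma+R_k\times\{1\}$ is a competitor for $L(u_k)$. So we may assume that $u\in\mathcal R(U_3)$ and that $L(u)$ agrees in $U_3$ with a polyhedral chain $X$. Enlarging $S$, we have $\spt X\subseteq S$. Fix $\eps>0$, and let $\widehat\rho:=\min\{\rho^+,1\}$.

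\emph{Step 1: a polyhedral competitor.} Since $\int_0^1s^p\,\M(\langle\Sigma,\rho,s\rangle)\,ds<+\infty$, there is a level $s\in(0,1)$ at which the slicing formula holds and $\omega_Ns^N\M(\langle\Sigma,\rho,s\rangle)<\eps$. For a suitable open set $U$ with $U_2\Subset U\Subset U_3$, the current $\Sigma_0:=\Sigma\res(U\times(s,1])$ is integral in $\R^{n+1}$. Over $U$, the current $X\times\{1\}-\partial\Sigma_0$ is the slice at height $s$.

Lemma \ref{lem:poly} gives polyhedral chains $\Sigma_1$ and $Q_1$ in $\R^{n+1}$ with $X\times\{1\}=\partial\Sigma_1+Q_1$ and
\begin{equation}\label{eq:polycost}
N\omega_N\int_{U_2\times\R}\widehat\rho^{\,p}\,d\|\Sigma_1\|+\omega_N\int_{U_2\times\R}\widehat\rho^{\,N}\,d\|Q_1\|\le\Mw(\Sigma)+2\eps.
\end{equation}

\emph{Step 2: general position.} Triangulate $P:=\spt\Sigma_1\cup\spt Q_1\cup(S\times\{1\})$ so that the chains are simplicial and $S\times\{1\}$ is a subcomplex. Move the vertices $(x_i,\rho_i)$ to nearby points $(\widetilde x_i,\rho_i)$ such that any $n+1$ or fewer of the $\widetilde x_i$ are affinely independent. Let $\Lambda:P\to\R^n$ be affine on each simplex, with $\Lambda(x_i,\rho_i)=\widetilde x_i$. Set
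\[
K:=\Lambda(P),\qquad R:=\Lambda_\sharp\Sigma_1,\qquad Q:=\Lambda_\sharp Q_1.
\]

Consider two simplices of $P$. If together they have at most $n+1$ vertices, their images meet only in the image of their common face. Otherwise the images span $\R^n$ affinely, and their intersection has dimension at most
\[
2d-n=d-p\le d-2.
\]
Let $Z$ be the union of the intersections of this second kind. Near each point of $K\setminus Z$, the images of the simplices form a simplicial complex. Hence $r_0:=\widehat\rho\circ\Lambda^{-1}$ is well defined and locally Lipschitz on $K\setminus Z$, with bounded gradient on each simplex.

By the area formula, $\mathcal C(r_0,U_1)$ is at most the left-hand side of \eqref{eq:polycost} computed for the moved chains over $U_1$. So, if the displacements are small,
\[
\mathcal C(r_0,U_1)\le\Mw(\Sigma)+3\eps.
\]

The map $x\mapsto\Lambda(x,1)-x$ is piecewise affine on $S$. Its supremum norm and its Lipschitz constant tend to zero with the displacements. Extending it to $\R^n$, we get a bi-Lipschitz homeomorphism $\Psi$, close to the identity in both senses, with $\Psi=\Lambda(\cdot,1)$ on $S$. The map $\widetilde u:=u\circ\Psi^{-1}$ belongs to $\mathcal R(U_1)$, with singular polyhedron $\widetilde S:=\Psi(S)\subseteq K$. Its level sets are the images of those of $u$, so
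\[
L(\widetilde u)=\Psi_\sharp X=\partial R+Q\quad\text{in }U_1.
\]
Also $r_0=1$ on $\widetilde S\setminus Z$. We fix displacements so small that, in addition,
\[
\|\widetilde u-u\|_{L^1(U_0)}\le\eps,\qquad\A(\widetilde u,U_1)\le\A(u,U_3)+\eps.
\]

\emph{Step 3: a smooth radius.} We construct $r\in C^\infty(\R^n,[0,1])$, equal to $1$ near $\widetilde S$, with
\begin{equation}\label{eq:rcost}
\mathcal C(r,U_1)\le\Mw(\Sigma)+4\eps.
\end{equation}
Let $\chi_\eta$ be a cut-off function vanishing near the present set $Z$, as in Step 1 of Proposition \ref{prop:dipole}. The function $1-\chi_\eta(1-r_0)$ is Lipschitz on $K$ and equals $1$ on $\widetilde S$. Since $\|R\|(Z_\eta)\le C\eta^2$ and $\|Q\|(Z_\eta)\le C\eta$, its cost tends to $\mathcal C(r_0,U_1)$ as $\eta\to0$.

Extend it to a Lipschitz function $r_1:\R^n\to[0,1]$, and put $r_2:=\min\{1,(1+\eta)r_1\}$. Then $r_2=1$ near $\widetilde S$, and the cost is multiplied by at most $(1+\eta)^N$.

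The mollifications of $r_2$ converge uniformly and have bounded gradients. Their tangential gradients therefore converge weakly in $L^2(\|R\|)$. By Mazur's lemma, suitable convex combinations converge uniformly and have strongly convergent tangential gradients. For small $\eta$, one of them satisfies \eqref{eq:rcost}.

\emph{Step 4: conclusion.} Let $\kappa_j$ be a smooth cut-off function, with $|\nabla\kappa_j|\le Cj$, equal to $1$ near $K$ and supported in the $1/j$-neighbourhood of $K$. This neighbourhood has measure at most $Cj^{-p}$. Put $r^j:=1-\kappa_j(1-r)$.

Then $r^j\widetilde u\to\widetilde u$ in $L^1$, and $\mathcal C(r^j,U_1)=\mathcal C(r,U_1)$. Since $\nabla\widetilde u$ is bounded on $\{r\ne1\}$, inequality \eqref{eq:rv} gives
\[
\A(r^j\widetilde u,U_1)\le\A(\widetilde u,U_1)+Cj^{1-p}.
\]
Apply Proposition \ref{prop:dipole} and let $j\to\infty$. As $p\ge2$, we obtain
\[
\Ar(\widetilde u,U_0)\le\A(u,U_3)+\Mw(\Sigma)+5\eps.
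\]
Letting $\eps\to0$ proves \eqref{eq:goal}, by lower semicontinuity.
\end{proof}

\begin{cor}[\textbf{Curved singular sets}]\label{cor:curved}
Let $n>N\ge3$ and $u\in W^{1,N-1}(\Om,\Sp^{N-1})$, and suppose that $L=L(u)$ has finite mass. Then $\Sg(u,\Om)\le\omega_N\M(L)$. Equality implies that the varifold associated with $L$ is stationary in $\Om$. In particular, the inequality is strict if $L\ne0$ has compact support in $\Om$.
\end{cor}
\begin{proof}
By \eqref{eq:level} and the boundary rectifiability theorem, $L$ is integer rectifiable. The competitor $\pm L\times\jump{(0,1)}$ has weighted mass $\omega_N\M(L)$. For $Y\in C^\infty_c(\Om,\R^n)$, its image under $(x,\rho)\mapsto(x+\eps(1-\rho)Y(x),\rho)$ is a competitor with weighted mass
\[
\omega_N\M(L)+\frac{\eps\,\omega_N}{N+1}\int{\rm div}_LY\,d\|L\|+O(\eps^2).
\]
In case of equality, the integral must vanish for every $Y$. For the last assertion, take $Y(x)=x$ near $\spt L$.
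\end{proof}

\section{Upper bound for the vortex map}\label{sec:upV}

Together with Proposition \ref{prop:lowV}, the next result proves Theorem \ref{thm:vortex}, including the existence of a minimizing pair.

\begin{prop}[\textbf{Upper bound for the vortex map}]
For every $(h,\psi)\in X_D$ we have $\Sg(u_V,\Om)\le2\F_D(h,\psi)$.
\end{prop}
\begin{proof}
Fix $U\Subset\Om$ and $\eta>0$. Let $D'\Subset D$ be an open neighbourhood of the compact set $\{(t,z):t\ge0,\ (t,0,z)\in\overline U\}$.

\emph{Step 1: regularization of the pair.} Extend $(h,\psi)$ by $(1,\varphi)$ on $\{t<0\}$ and by $(-1,0)$ on $\{t>0\}\setminus D$. Let $\kappa_\lambda(w)$ and $\kappa'_\lambda(s)$ be mollifiers at scale $\lambda$, with $\kappa_\lambda$ supported in $\{t>0\}$. Put $h_\lambda:=h*\kappa_\lambda$ and $\psi_\lambda:=\psi*(\kappa_\lambda\otimes\kappa_\lambda')$, and define
\begin{gather*}
o_\lambda(w):=\int\kappa_\lambda(w-w')\,|h(w')-h_\lambda(w)|\,dw',\\
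\widetilde h:=\min\{1,\ h_\lambda+\lambda+o_\lambda/\eta\},\qquad\widetilde\psi:=(\psi_\lambda-\eta)^+.
\end{gather*}
Both $\widetilde h$ and $\widetilde\psi$ are Lipschitz. For small $\lambda$, the uniform continuity of $\varphi$ gives
\begin{equation}\label{eq:trace}
0\le\widetilde\psi\le\varphi,\qquad\varphi(s)-\widetilde\psi(0,z,s)\le2\eta.
\end{equation}
If $s>h_\lambda(w)+\lambda+o_\lambda(w)/\eta$, Chebyshev's inequality gives
\[
\psi_\lambda(w,s)\le\int_{\{h>s-\lambda\}}\kappa_\lambda(w-w')\,dw'\le\eta.
\]
Hence $\widetilde\psi(w,s)=0$ for $s\ge\widetilde h(w)$.

As $\lambda\to0$, we have $\widetilde h\to h$ at the Lebesgue points of $h$. Moreover, for $A:=(D'\cap D^+)\times\R$, Jensen's inequality gives
\[
\limsup_{\lambda\to0}\mathcal G(\widetilde\psi,A)\le\limsup_{\lambda\to0}\mathcal G(\psi_\lambda,A)\le\mathcal G(\psi,\overline A).
\]
By \eqref{eq:FG}, we can fix $\lambda$ so that
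\begin{equation}\label{eq:smoothpair}
\int_{A\cap SG_{\widetilde h}}\sqrt{1+|\nabla\widetilde\psi|^2}\le\F_D(h,\psi)+\eta.
\end{equation}

\emph{Step 2: a family of loops.} For $t\ge0$ and $\theta\in[0,2\pi]$, put
\[
s(w,\theta):=-1+\tfrac12\big(1+\widetilde h(w)\big)(1-\cos\theta),\qquad
\Gamma(w,\theta):=\big(-s(w,\theta),\ \mp\widetilde\psi(w,s(w,\theta))\big),
\]
with the minus sign for $\theta\le\pi$ and the plus sign otherwise. This is a Lipschitz family of loops based at $(1,0)$. For the pair $(1,\varphi)$ the same formula gives the loop $e^{-i\theta}$. For small $\eps>0$, define
\[
\gamma(w,\alpha):=
\begin{cases}
\Gamma\big(w,\pi(\alpha+\eps)/\eps\big)&\text{if }-\eps\le\alpha\le\eps,\\
\exp\big(i\pi(\alpha-\eps)/(\pi-\eps)\big)&\text{if }\eps\le\alpha\le2\pi-\eps.
\end{cases}
\]
We extend $\gamma$ to $-3\le t\le0$, as a Lipschitz map, in three stages.
\begin{itemize}
\item As $t$ goes from $0$ to $-1$, we keep $\widetilde\psi(0,z,\cdot)$ fixed and raise $\widetilde h(0,z)$ linearly to $1$.
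\item As $t$ goes from $-1$ to $-2$, we interpolate linearly between the resulting loop $\Gamma$ and $e^{-i\theta}$. This amounts to interpolating between $\widetilde\psi(0,z,\cdot)$ and $\varphi$.
\item At $t=-2$ the loop $\gamma$ lies in $\Sp^1$, is independent of $z$, and has degree zero. We write it as $e^{i\Theta(\alpha)}$ with $\Theta$ periodic, and set $\gamma:=e^{i(t+3)\Theta(\alpha)}$ for $-3\le t\le-2$.
\end{itemize}
For fixed $z$, the images of the first and third stages are one-dimensional. By \eqref{eq:trace},
\begin{equation}\label{eq:axis}
\int_{-3}^0\int_0^{2\pi}|\partial_t\gamma\wedge\partial_\alpha\gamma|\,d\alpha\,dt=2\int_{-1}^1\big(\varphi(s)-\widetilde\psi(0,z,s)\big)ds\le8\eta.
\end{equation}

\emph{Step 3: the approximating maps.} For small $\delta>0$, define a Lipschitz map $v$ by $v(te^{i\alpha},z):=g(t,z,\alpha)$, where
\[
g(t,z,\alpha):=\gamma\big(3(t-\delta)/\delta,z,\alpha\big)\ \text{ if }t\le\delta,\qquad
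g(t,z,\alpha):=\gamma(t-\delta,z,\alpha)\ \text{ if }t\ge\delta.
\]
In the coordinates $(w,\alpha)$, the area element of its graph is
\[
\Big(t^2|\mathcal M(\nabla_wg)|^2+|\partial_\alpha g|^2+\sum_i|\partial_{w_i}g\wedge\partial_\alpha g|^2\Big)^{1/2}.
\]
Without the first term, this is the Jacobian of $(w,\alpha)\mapsto(w,g)$. We let $\delta\to0$ and then $\eps\to0$. In this limit $v\to u_V$ in $L^1(U)$, and we estimate the area over three regions of $U$.

On $\{t\le\delta\}$, all terms except $|\partial_tg\wedge\partial_\alpha g|$ are bounded independently of $\delta$. By \eqref{eq:axis}, the limiting contribution is at most $C\eta$, with $C$ depending only on $\Om$.

On $\{t\ge\delta,\ |\alpha|\le\eps\}$, the first term is bounded independently of $\eps$ and $\delta$, so it contributes $O(\eps)$. For small parameters, $(t-\delta,z)\in D'$ in this region. Up to a reflection, $(w,\theta)\mapsto(w,\Gamma)$ parametrizes the graphs of $\pm\widetilde\psi$ over $SG_{\widetilde h}$. By \eqref{eq:smoothpair}, the limiting contribution is at most $2\F_D(h,\psi)+2\eta$.

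On the rest of $U$, the area tends to $\A(u_V,U)$. Hence
\[
\Ar(u_V,U)\le\A(u_V,U)+2\F_D(h,\psi)+C\eta,
\]
and we conclude by letting $\eta\to0$ and using Lemma \ref{lem:inner}.
\end{proof}

\begin{remark}[\textbf{Thin cylinders}]\label{rem:strict}
Let $\Om=B^2_l\times(0,1)^{n-2}$ with $l\le1/2$. Slicing in $z$ shows that $\Fl(L(u_V),\Om)=\min\{\pi,2\pi l\}=2\pi l$. Consider the pair $(h,\psi)$ whose sections are the upper halves of the circles of radius $1-\eps t$ internally tangent to $\Sp^1$ at $(-1,0)$. It satisfies $2\F_D(h,\psi)=2\pi l-\pi l^2\eps+O(\eps^2)$. Thus $\Sg(u_V,\Om)<\Fl(L(u_V),\Om)$.
\end{remark}

\section{Optimality of the flat norm for circle-valued maps}\label{sec:phase}

In this section $N=2$, and we prove \eqref{eq:sup}. The reason behind it is the following. Along the preimage of a ray issuing from a point $y_1\in B$, the argument of $v-y_1$ is constant. If the phase of $u$ oscillates strongly along every curve, a recovery sequence cannot have such preimages of appreciable diameter inside $\{|v|<1-\delta\}$. This excludes catenoid-like pieces from $\Om\times B$.

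\subsection{Oscillating phases}
Let $i(m)\in\{1,\dots,n\}$ be congruent to $m$ modulo $n$, and consider the continuous function of Takagi type
\[
\phi_0(x):=\sum_{m\ge1}\frac1{m!}\dist\big((m!)^2x_{i(m)},\mathbb Z\big).
\]
We fix $\phi_j\in C^\infty(\R^n)$ with $|\phi_j-j\phi_0|\le1$ for $j\ge1$.

\begin{lemma}[\textbf{Level sets of $\phi_0$}]\label{lem:takagi}
Every level set of $\phi_0$ meets every Lipschitz curve in an $\Ha^1$-null set.
\end{lemma}
\begin{proof}
Otherwise there are a Lipschitz curve $\gamma$, a set $A$ of parameters on which $\phi_0\circ\gamma$ is constant, and a density point $t_0\in A$ such that $b:=\gamma_i'(t_0)\ne0$ for some $i$. Take $m$ large with $i(m)=i$, and let $t=t_0+\tau/(m!)^2$ with $0\le\tau\le1/|b|$. Then
\[
(m!)^2\big(\gamma_i(t)-\gamma_i(t_0)\big)=b\tau+o(1).
\]
For at least one third of these $\tau$, the $m$-th term of $\phi_0\circ\gamma$ changes by at least $1/(8\,m!)$ between $t_0$ and $t$. By density, one such $t$ belongs to $A$. The other terms change in total by at most
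\[
C\sum_{k<m}\frac{k!}{(m!)^2}+\sum_{k>m}\frac1{k!}=o\Big(\frac1{m!}\Big),
\]
a contradiction.
\end{proof}

\begin{lemma}[\textbf{Curves of constant argument}]\label{lem:short}
Let $P\subset\R^n$ be a two-dimensional open square with sides parallel to two coordinate axes. Let $u\in W^{1,1}(P,\Sp^1)$, $u_j:=e^{i\phi_j}u$ and $y_1\in B$. For $j$ in an infinite set of indices, let $v_j:\overline P\to\R^2\setminus\{y_1\}$ be Lipschitz maps with
\[
\sup_j\int_{E_j}\Big(\frac{|\nabla v_j|}{|v_j-y_1|}+|\nabla u_j|\Big)d\Ha^2<+\infty,\qquad E_j:=\{|v_j-u_j|>1/j\}.
\]
If $\gamma_j\subset P$ are curves of bounded length on which $\arg(v_j-y_1)$ is constant, then ${\rm diam}\,\gamma_j\to0$.
\end{lemma}
\begin{proof}
By \cite{DI}, $u=e^{i\theta}$ for some $\theta\in BV(P)$. The chain rule gives $|\nabla(\theta+\phi_j)|=|\nabla u_j|$ a.e. Let $\Theta_j$ be a Lipschitz determination of $\arg(v_j-y_1)$ on $P$. Let $b(\xi)\in(-\pi/2,\pi/2)$ be the argument of $1-y_1\overline\xi$, a smooth function of $\xi\in\Sp^1$. Then $\theta+\phi_j+b(u_j)$ is a determination of $\arg(u_j-y_1)$. So, for large $j$, the function
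\[
\Delta_j:=\Theta_j-\theta-\phi_j-b(u_j)
\]
is within distance $1$ of $2\pi\mathbb Z$ outside $E_j$.

Let $\Xi:\R\to\R$ be continuous, equal to $2\pi k$ on $[2\pi k-1,2\pi k+1]$ for each $k\in\mathbb Z$, and affine in between. The approximate gradient of $\Xi(\Delta_j)$ vanishes a.e. outside $E_j$, and it is bounded in $L^1(E_j)$ by hypothesis. The singular part of its derivative is at most $C|D^s\theta|$. Hence the functions $g_j:=\theta+\Xi(\Delta_j)$ satisfy
\[
|Dg_j|(P)\le C,\qquad|\Theta_j-j\phi_0-g_j|\le C\quad\text{a.e. in }P.
\]

Suppose the conclusion is false. Along a subsequence, the $\gamma_j$ converge uniformly to a nonconstant Lipschitz curve $\gamma$. Call $(s_1,s_2)$ the coordinates on $P$, chosen so that $\gamma$ projects onto a nondegenerate interval $J$ of the $s_1$-axis.

By Poincar\'e's inequality, there are constants $c_j$ such that $g_j-c_j$ is bounded in $BV(P)$. We use the embedding of $BV$ into $L^\infty$ on almost every line $\{s_1={\rm const}\}$. Since $\Theta_j-j\phi_0$ is continuous, it follows that
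\[
H_j(s_1):=\sup_{s_2}|\Theta_j-j\phi_0-c_j|(s_1,s_2)
\]
is bounded in $L^1$. Along a subsequence, $H_j/j\to0$ a.e.

Now $\Theta_j$ is constant on $\gamma_j$, so $|\phi_0-c_j'|\le H_j(s_1)/j$ on $\gamma_j$ for suitable constants $c'_j$. Above each interior point of $J$ there is a point of $\gamma_j$ for all large $j$. Hence the $c'_j$ are bounded, and we may assume $c'_j\to c$. Then above a.e. $s_1\in J$ there is a point of $\gamma$ where $\phi_0=c$. This contradicts Lemma \ref{lem:takagi}.
\end{proof}

\subsection{The limit of the vertical currents}

\begin{lemma}[\textbf{Area far from the graph of $u$}]\label{lem:bad}
Let $(v_k)$ be a recovery sequence for $u\in W^{1,1}(\Om,\Sp^1)$, and let $\delta>0$. Then
\[
\limsup_{k\to\infty}\A(v_k,\{|v_k-u|>\delta\})\le\Sg(u,\Om).
\]
\end{lemma}
\begin{proof}
Given $\eta>0$, choose a logarithmic cut-off $\chi\in C_c^\infty(B_\delta,[0,1])$, equal to $1$ near $0$, with $|y||\nabla\chi(y)|\le\eta$. Put $e_k:=v_k-u$. Then $\chi(e_k)e_k\to0$ in $L^1$, and its gradient differs from $\chi(e_k)\nabla e_k$ by at most $\eta|\nabla e_k|$. So, for a smooth compactly supported pair $(a,\Phi)$ with $a^2+|\Phi|^2\le1$,
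\[
\liminf_{k\to\infty}\int_\Om\chi(e_k)(a+\Phi\cdot\nabla v_k)\,dx\ge\int_\Om(a+\Phi\cdot\nabla u)\,dx-C\eta.
\]
The integral on the left is at most $\A(v_k,\{|e_k|\le\delta\})$. Letting $\eta\to0$ and taking the supremum over $(a,\Phi)$, we get $\liminf_k\A(v_k,\{|e_k|\le\delta\})\ge\A(u,\Om)$. The claim follows by subtraction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sup}]
Let $u_j:=e^{i\phi_j}u$. Since $u_j^\sharp{\rm vol}=u^\sharp{\rm vol}+d\phi_j$, we have $L(u_j)=L$. By \eqref{eq:bounds}, $\Sg(u_j,\Om)\le\Fl(L,\Om)$. Pass to a subsequence along which $\Sg(u_j,\Om)$ converges to its lower limit $\Sg_0$. We must prove $\Sg_0\ge\Fl(L,\Om)$.

\emph{Step 1: a diagonal sequence.} Let $V_j$ be the current in \eqref{eq:T} for a recovery sequence of $u_j$. For $W^{1,1}$ maps into $\Sp^1$, the boundary of the graph is $L\times\jump{\Sp^1}$, up to a dimensional sign \cite[Vol.~II, Section 6.2]{GMS}. So the currents $G_u+V_j$ are cycles of bounded mass. Along a subsequence $V_j\rightharpoonup V$, where $V$ is integer rectifiable and supported in $\Om\times\overline B$, the current $G_u+V$ is a cycle, and $\M(V)\le\Sg_0$. In particular \eqref{eq:Vxi} holds for $V$.

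By Lemma \ref{lem:bad}, we can choose $v_j$ in the recovery sequence of $u_j$ so that, with $E_j:=\{|v_j-u_j|>1/j\}$,
\begin{equation}\label{eq:diag}
\A(v_j,E_j)+\int_{E_j}|\nabla u_j|\,dx\le C,\qquad G_{v_j}\rightharpoonup V\quad\text{in }\Om\times B.
\end{equation}
Here we use that $G_{u_j}$ vanishes in $\Om\times B$. Also $\{|v_j|<1-1/j\}\subseteq E_j$, so the masses of the $G_{v_j}$ are locally bounded in $\Om\times B$.

\emph{Step 2: the slices of $V$ inside the disc are constant.} For a.e. $y\in B$, write the slice of $V$ by the projection onto the target as $Q(y)\times\{y\}$. We claim that the $(n-2)$-current $Q(y)$ is a.e. independent of $y$.

Let $z$ be any group of $n-2$ coordinates of $x$. Denote by $\Om_z$ the planar sections of $\Om$, and by $Q(y,z)$ the corresponding zero-dimensional slices of $Q(y)$. As the group of coordinates varies, these slices determine all the components of $Q(y)$. It therefore suffices to prove, for each $s<1$, that
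\begin{equation}\label{eq:equal}
Q(y_0,z)=Q(y_1,z)\qquad\text{for a.e. }(y_0,y_1,z)\in B_s\times B_s\times\R^{n-2}.
\end{equation}

The convergence in \eqref{eq:diag} holds locally in the flat norm. So, along a subsequence, the analogous slices $Q_j(y,z)$ of $G_{v_j}$ converge to $Q(y,z)$ for a.e. $(y,z)$; see \cite[4.3]{Fe}. The current $Q_j(y,z)$ consists of the solutions of $v_j=y$ in $\Om_z$, counted with sign.

Let $I$ be the segment from $y_0$ to $y_1$, and put $\Gamma_j:=\Om_z\cap v_j^{-1}(I)$. For large $j$ we have $\Gamma_j\subseteq E_j$. By Sard's theorem, for a.e. $(y_0,y_1,z)$ the set $\Gamma_j$ is a properly embedded oriented one-dimensional manifold in $\Om_z$, with boundary $Q_j(y_1,z)-Q_j(y_0,z)$. Consider the quantity
\begin{equation}\label{eq:quantity}
\#\big(\Om_z\cap v_j^{-1}\{y_0,y_1\}\big)+\Ha^1(\Gamma_j)+\int_{E_j\cap\Om_z}\Big(\frac{|\nabla v_j|}{|v_j-y_1|}+|\nabla u_j|\Big)d\Ha^2.
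\end{equation}
Its integral in $(y_0,y_1,z)$ is bounded in $j$, by \eqref{eq:diag}. For the first term this follows from the area formula. For the second, write $y_1=y_0+\lambda e$ with $e\in\Sp^1$, and apply the coarea formula to $v_j\cdot e^\perp$. For the third, use $\int_B|y-y_1|^{-1}dy_1\le C$.

By Fatou's lemma, for a.e. $(y_0,y_1,z)$ there is a subsequence along which \eqref{eq:quantity} is bounded. We may also assume that $u\in W^{1,1}(\Om_z,\Sp^1)$. Along a further subsequence, the endpoints of the $\Gamma_j$ accumulate only on a finite set $F$, which supports $Q(y_1,z)-Q(y_0,z)$.

Suppose that this difference has nonzero multiplicity at some $x_0\in\Om_z$. Take a closed disc in $\Om_z$, centered at $x_0$ and of radius $2\varrho$, containing no other point of $F$. For large $j$, the endpoints of $\Gamma_j$ in this disc lie within distance $\varrho$ of $x_0$, and their signed number is not zero. So some arc of $\Gamma_j$ crosses the annulus with radii $\varrho$ and $2\varrho$.

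Along a subsequence, these arcs cross the middle circle of the annulus at points which converge. Take a small square $P$ inside the annulus, centered at the limit point. It contains subarcs of bounded length whose diameters are bounded away from zero. On $\overline P$ we have $v_j\ne y_1$, and $\arg(v_j-y_1)$ is constant on these subarcs. This contradicts Lemma \ref{lem:short}, and \eqref{eq:equal} follows.

\emph{Step 3: conclusion.} Let $Q$ be the common value of the $Q(y)$. It is integer rectifiable, and the coarea formula gives
\[
\pi\M(Q)\le\|V\|(\Om\times B).
\]
By \eqref{eq:Vxi}, for a.e. $\xi\in\Sp^1$ and a.e. $s\in(0,1)$,
\[
\partial\big(V_\xi\res\{\rho>s\}\big)=-L\times\{1\}\pm Q\times\{s\},
\]
with a fixed sign. Project on $\Om$ and let $s\to1$. We obtain $L=\pm Q+\partial R_\xi$, where $R_\xi$ is the projection of $-V_\xi\res\{\rho=1\}$. By the coarea formula again,
\[
\int_{\Sp^1}\M(R_\xi)\,d\Ha^1(\xi)\le\|V\|(\Om\times\Sp^1).
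\]
For a suitable $\xi$ we therefore have
\[
\Fl(L,\Om)\le\pi\M(Q)+2\pi\M(R_\xi)\le\M(V)\le\Sg_0.
\]
This completes the proof of Theorem \ref{thm:circle}.
\end{proof}

\end{document}
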